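\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Multiple arms in the uniform spanning tree]{A note on multiple arms in the three-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at most seven disjoint macroscopic branches of the uniform spanning tree of $\Z^3$ come together at any point. More precisely, the $k$-arm exponent is at least $1+(k-3)(\beta-1)\ge (k-1)/2$ for every $k\ge3$, where $\beta$ is the growth exponent of loop-erased random walk. The main tool is valid on every finite network: the probability that $k$ independent random vertices belong to $k$ different branches is log-concave in $k$, because its generating polynomial is real stable.
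\end{abstract}

\maketitle

\section{{\bf Introduction}}

Write $Q(x,r)=\{y\in\Z^3:|y-x|_\infty\le r\}$ and $\Lambda_r=Q(0,r)$. Given a finite set $D\subset\Z^3$, identify all vertices outside $D$ to one vertex $\rho$, take a uniform spanning tree of the resulting graph, and delete $\rho$. What remains is the {\em wired forest} $\F_D$. We abbreviate $\F_n=\F_{\Lambda_n}$. Each of its trees reaches the boundary of $\Lambda_n$, so it is natural to call
$$ A_k(r,n)=\big\{\Lambda_r \text{ meets at least $k$ trees of } \F_n\big\} $$
the {\em $k$-arm event}.

Let $\beta$ be the growth exponent of loop-erased random walk in $\Z^3$: the loop-erasure of a walk stopped at distance $n$ has expected length $n^{\beta+o(1)}$. Shiraishi \cite{Sh} proved that $\beta$ exists, and
\begin{equation}\label{beta} 3/2\le\beta\le 5/3 \end{equation}
by results of Cai \cite{Cai} and Lawler \cite{La}, respectively. Our main theorem bounds all the higher arm probabilities in terms of $\beta$.

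\begin{theorem}\label{main}
For any $k\ge3$ and $\delta>0$ there exists $C=C(k,\delta)$ such that for all integers $1\le r\le n$,
\begin{enumerate}
\item $\prob\big(A_k(r,n)\big)\le C\,(r/n)^{1+(k-3)(\beta-1)-\delta}$,
\item $\prob\big(Q(v,r)\text{ meets at least $k$ trees of $\F_n$ for some } v\in\Lambda_{n/2}\big)$ is at most $C\,(r/n)^{(k-3)(\beta-1)-2-\delta}$.
\end{enumerate}
In particular, for $k=8$ the probability in (2) is at most $C(r/n)^{1/2-\delta}$.
\end{theorem}

\noindent{\bf Remark.} The restriction to $\Lambda_n$ of the uniform spanning tree of $\Z^3$ stochastically dominates $\F_n$. The theorem therefore holds for the components of this restriction as well.

\subsection{Discussion.}
How many distinct macroscopic branches of a random spanning tree can approach the same point? Questions of this kind go back to \cite{ABNW} and \cite{Be}. In the plane they can be treated by duality, see \cite{Sc}. In three dimensions, Angel, Croydon, Hernandez-Torres and Shiraishi constructed the scaling limit of the tree \cite{ACHS1} and proved that the number of spanning clusters is tight \cite{ACHS2}. The hitting estimates behind these results have exponents which are not explicit, and we are not aware of any previous explicit bound on the number of branches. Theorem \ref{main} gives the bound seven, uniformly in the mesh of the lattice.

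This falls short of finding the exact number, which remains open. Part (2) lowers the bound to six if $\beta>3/2$, and simulations \cite{W2} give $\beta\approx1.624$. By (\ref{beta}), it cannot lower the bound to five.

The proof has three ingredients.
\begin{enumerate}
\item Theorem \ref{stable} below, which shows that on any network each further arm costs at least as much as the previous one.
\item Lemma \ref{three}, which bounds the cost of three arms. We glue the arms into a branch point and use the fact that two given paths of a tree merge only once.
\item Lemma \ref{two}, which bounds the cost of two arms in the opposite direction, by means of a known escape estimate.
\end{enumerate}
Events with more than three arms are thus never estimated directly.

\subsection{Log-concavity of the arm probabilities.}
Let $G=(V,E)$ be a finite connected loopless graph, possibly with multiple edges, with conductances $c_e>0$ and $|V|\ge2$. Let $T$ be a spanning tree chosen with probability proportional to $c(T)=\prod_{e\in T}c_e$. Fix $\rho\in V$, put $U=V\setminus\{\rho\}$, and call the components of $T-\rho$ {\em branches}. For $S\subset U$ define
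$$ p(S)=\prob\big(\text{no two vertices of $S$ are in the same branch}\big)\,. $$
A polynomial is {\em stable} if it does not vanish when all its variables have positive imaginary part.

\begin{theorem}\label{stable}
The polynomial
$$ Z(z)=\sum_{S\subset U}p(S)\prod_{x\in S}z_x=\E\prod_{\text{branches }B}\Big(1+\sum_{x\in B}z_x\Big) $$
is stable. Consequently,
\begin{enumerate}
\item $p(S\cup S')\,p(S\cap S')\le p(S)\,p(S')$ for all $S,S'\subset U$,
\item if $\mu$ is a probability measure on $U$ and $\pi_k$ is the probability that $k$ independent samples from $\mu$ lie in $k$ different branches, then
$$\pi_{k-1}\pi_{k+1}\le\pi_k^2\qquad\text{for all }k\ge2\,.$$
\end{enumerate}
\end{theorem}

We apply part (2) to $\F_n$, with $\mu$ uniform on $\Lambda_r$, and write $\pi_k(r,n)$ for the resulting probabilities. The next three lemmas contain all that we need to know about $\Z^3$.

\begin{lemma}\label{three}
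For any $\eta>0$ there exists $C$ such that $\pi_3(r,n)\le C(r/n)^{1-\eta}$ for all $1\le r\le n$.
\end{lemma}

\begin{lemma}\label{two}
There exists $c>0$ such that $\prob(A_2(r,n))\ge c(r/n)^{2-\beta}$ for all $2\le r\le n$.
\end{lemma}

\begin{lemma}\label{net}
For any $\kappa\ge1$ there exists $C$ such that for all integers $M\ge2$, $k\ge2$ and $1\le r\le n/4$,
$$ \prob(A_k(r,n))\le M^{7k}\pi_k(3r,n)+CM^{-\kappa}\,. $$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.}
Put $\eps=r/n$. We may assume that $r\ge2$ and that $\eps$ is small. Let $\eta=\delta/(22k)$, $M=\lceil\eps^{-\eta}\rceil$ and $\kappa=\max(1,k/\eta)$, so that $M^{-\kappa}\le\eps^k$. Write $\pi_j=\pi_j(3r,n)$. Lemmas \ref{two} and \ref{net} give $\pi_2\ge c\eps^{2-\beta+14\eta}$, and Lemma \ref{three} gives $\pi_3\le C\eps^{1-\eta}$. By part (2) of Theorem \ref{stable},
$$ \pi_k\le\pi_3\Big(\frac{\pi_3}{\pi_2}\Big)^{k-3}\le C\eps^{1+(k-3)(\beta-1)-15k\eta}\,. $$
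Another application of Lemma \ref{net} proves (1).

For (2), choose at most $C\eps^{-3}$ points $u\in\Lambda_{n/2}$ such that each cube $Q(v,r)$ with $v\in\Lambda_{n/2}$ is contained in some $Q(u,2r)$. By the domination property (D) recalled in Section 2, the cube $Q(u,2r)$ meets $k$ trees of $\F_n$ with probability at most $\prob(A_k(2r,\lfloor n/2\rfloor))$. Now sum over $u$. The last assertion follows from (\ref{beta}). \qed

\medskip
The lemmas rely on two published estimates. Call a path $\gamma$ starting at $x$ {\em $(s,M)$-hittable} if a simple random walk started anywhere in $Q(x,s)$ has probability at least $1/2$ of hitting $\gamma$ before leaving $Q(x,Ms)$. The first estimate is a weak form of a Beurling-type bound, restated with cubes in place of balls.

\begin{theorem}[Lemma 3.2 of \cite{SS}]\label{hit}
For any $\kappa\ge1$ there exists $C$ such that the following holds for all $s\ge1$, $M\ge2$ and finite $D\supset Q(x,Ms)$. The loop-erasure of a simple random walk from $x$, stopped on leaving $D$, is $(s,M)$-hittable with probability at least $1-CM^{-\kappa}$.
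\end{theorem}

The second gives the escape probability up to constants.

\begin{theorem}[Corollary 1.3 of \cite{LS}]\label{escape}
Run two independent simple random walks from $0$ until they leave the Euclidean ball of radius $n$. The probability that the second, from time $1$ onwards, avoids the loop-erasure of the first is between $cn^{\beta-2}$ and $Cn^{\beta-2}$.
\end{theorem}

\subsection{Related work.}
The closest work is that of Cai \cite{Cai}, who proved a quadratic inequality for ancestors in spanning trees. Cai deduced the lower bound in (\ref{beta}) and answered a question of Benjamini and Kozma \cite{BK} on distances in the spanning tree of a transitive graph. Our lowest-order inequality, $\pi_3\le\pi_2^2$, is of that kind, and we claim no novelty for it. What we need here is the inequality at all orders, together with a three-arm bound which is uniform in the inner radius.

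The stability of spanning tree polynomials is classical; see \cite{COSW}, and \cite{BBL} for its probabilistic consequences. Pairing the coefficients of two stable polynomials is also a known device \cite{AG}, and part (2) of Theorem \ref{stable} may be compared with the Heilmann--Lieb theorem on matchings \cite{HL}. The observation that a three-path probability can be computed at the lattice scale is due to Lawler, see \cite{La}. The proof of Lemma \ref{net} follows the net arguments of \cite{Sc} and \cite{ACHS1}.

\section{{\bf Proofs}}

We begin with Theorem \ref{stable}. A product of stable polynomials is stable. Moreover, each of the following operations takes a stable polynomial to a stable one or to zero: differentiating in a variable, setting a variable to $0$, multiplying a variable by a positive number, and identifying two variables. See \cite[Lemma 2.4]{Wa}. We also use that $A+iB$ is invertible whenever $A,B$ are real symmetric matrices and $B$ is definite.

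\medskip
\noindent{\bf Proof of Theorem \ref{stable}.}
Form a graph $G'$ with the same edge set $E$ by splitting $\rho$ into leaves, one leaf $\ell_e$ for each edge $e$ incident to $\rho$. Give each edge $e$ a weight $s_e$, and let $L(s)$ be the weighted Laplacian of $G'$. Give each $x\in U$ the mass $m(x)=z_x$ and each $\ell_e$ the mass $1$. By the matrix-tree theorem,
$$ \Phi(s,z):=\det\big(L(s)+\mathrm{diag}(m)\big)=\sum_F\ \prod_{e\in F}s_e\prod_{K}\Big(\sum_{x\in K}m(x)\Big)\,, $$
where $F$ ranges over the spanning forests of $G'$ and $K$ over the components of $F$.

Suppose that all the $s_e$ and $z_x$ have positive imaginary part. The imaginary part of the matrix has the quadratic form
$$ f\mapsto\sum_{e=xy}\mathrm{Im}(s_e)\,(f(x)-f(y))^2+\sum_{x\in U}\mathrm{Im}(z_x)\,f(x)^2\,. $$
This form is positive definite, since every $\ell_e$ has a neighbour in $U$. Hence $\Phi$ is stable.

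Next let
$$ \Psi(s)=\sum_T c(T)\prod_{e\notin T}s_e\,, $$
where $T$ ranges over the spanning trees of $G$. This is $\prod_e s_e$ times the determinant of the Laplacian of $G$ with weights $c_e/s_e$, with the row and column of $\rho$ removed. These weights have negative imaginary part and $G$ is connected, so $\Psi$ is stable too.

Consider the coefficient of $\prod_{e\in E}s_e$ in $\Phi(s,z)\Psi(s)$. It is obtained by differentiating once in each $s_e$ and setting $s=0$, so it is a stable polynomial in $z$ or zero. A pair $(F,T)$ contributes to it exactly when $F=T$ as sets of edges. A spanning tree $T$ of $G$ is a forest of $G'$. Its components there are the branches of $T$, each with exactly one leaf $\ell_e$ attached, and the remaining leaves $\ell_e$, which are isolated. The coefficient is therefore
$$ \sum_Tc(T)\prod_{B}\Big(1+\sum_{x\in B}z_x\Big)\,, $$
a positive multiple of $Z$. Since $Z(0)=1$, we conclude that $Z$ is stable.

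To prove (1), take distinct $x,y\notin S$. Differentiate $Z$ in the variables of $S$ and set all variables other than $z_x,z_y$ to $0$. We find that
$$ a+bz_x+cz_y+dz_xz_y $$
is stable or zero, where $a,b,c,d$ are the values of $p$ at $S$, $S\cup\{x\}$, $S\cup\{y\}$ and $S\cup\{x,y\}$. If $ad>bc$, then $z\mapsto-(a+bz)/(c+dz)$ preserves the upper half-plane, which produces a forbidden zero. Hence $ad\le bc$. For general $S,S'$ we may assume $p(S\cup S')>0$. Then $p$ is positive on all subsets of $S\cup S'$, and (1) follows by adding one vertex at a time.

To prove (2), substitute $z_x=t\mu(x)$. This gives the stable polynomial $\sum_k\pi_kt^k/k!$, where $\pi_0=1$. Its coefficients $a_k=\pi_k/k!$ are real, so all its roots are real. Newton's inequalities then give $a_k^2\ge\frac{k+1}{k}a_{k-1}a_{k+1}$, which is (2). \qed

\medskip
For the rest of the note we work in $\Z^3$. Write $\gamma_x$ for the path from $x$ to $\rho$ in the wired tree, with $\rho$ omitted. Two vertices $x,y$ are in the same tree exactly when $\gamma_x$ and $\gamma_y$ meet. Loop-erasure is denoted by $\LE$. We use the following standard facts.

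\begin{itemize}
\item[(W)] {\em Wilson's algorithm} \cite{W1}. Given $\gamma_{x_1},\dots,\gamma_{x_j}$, the path $\gamma_y$, up to its first meeting with these paths or with $\rho$, is the loop-erasure of a simple random walk from $y$ stopped on hitting them or $\rho$.
\item[(D)] {\em Domination.} Let $D\subset D'$. Conditioned on all edges of the wired tree of $D'$ that have no endpoint in $D$, the forest $\F_{D'}$ stochastically dominates $\F_D$. See \cite[Chapters 4 and 10]{LP}. In particular, given vertices of $D$ are at least as likely to be in different trees in $\F_D$ as in $\F_{D'}$.
\item[(R)] {\em Reversal.} Give a walk $\omega$ the weight $6^{-|\omega|}$. For a self-avoiding path $\gamma$ in a finite set $D$, the total weight of the walks in $D$ with loop-erasure $\gamma$ is $6^{-|\gamma|}\det(G_D(u,v))_{u,v\in\gamma}$, where $G_D$ is the Green function. See \cite[Chapter 9]{LL}. This weight is unchanged when $\gamma$ is reversed.
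\item[(G)] {\em Occupation times.} From any starting point, the expected number of visits of a simple random walk to $Q(u,r)$ is at most $Cr^2$. By the Markov property, this number exceeds $jr^2$ with probability at most $Ce^{-cj}$.
\end{itemize}

\medskip
\noindent{\bf Proof of Lemma \ref{three}.}
We may assume that $\eta<1$ and that $\eps=r/n$ is small. Put $M=\lceil\eps^{-\eta/7}\rceil$ and $m=\lfloor n/2\rfloor$. We work in $\F_m$. Fix $u\in\Lambda_{m/2}$ and set
$$ Q=Q(u,r),\qquad Q'=Q(u,3Mr),\qquad Q''=Q(u,5M^2r)\,. $$
Since $\eps$ is small, $Q''\subset\Lambda_{3m/4}$. Write $x|y|z$ for the event that $x,y,z$ lie in three different trees of $\F_m$. As $\Lambda_m\subset Q(u,n)$, translation invariance and (D) give
\begin{equation}\label{start}
\pi_3(r,n)\le|Q|^{-3}\sum_{x,y,z\in Q}\prob(x|y|z)\,.
\end{equation}

Below, $a$ and $b$ range over the $O(n^2)$ vertices of sup-norm $m$. By the gambler's ruin estimate, a walk from such a vertex reaches $\Lambda_{3m/4}$ before leaving $\Lambda_m$ with probability at most $C/n$. Let $v(a,b)$ be the first vertex of $\gamma_b$ which lies on $\gamma_a$, if there is one. If $v(a,b)\in\Lambda_{3m/4}$ and we run (W) from $a$ and then from $b$, both walks must reach $\Lambda_{3m/4}$. Therefore
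\begin{equation}\label{once}
\sum_{a,b}\prob\big(v(a,b)\in\Lambda_{3m/4}\big)\le Cn^2\,.
\end{equation}
We will bound the right-hand side of (\ref{start}) in terms of $\sum_{a,b}\prob(v(a,b)\in Q'')$, and then average over $u$.

Fix $x\in Q$, and let $\mathcal G$ be the event that $\gamma_x$ is both $(2r,M)$-hittable and $(4Mr,M)$-hittable. Theorem \ref{hit} with $\kappa=7/\eta$ gives $\prob(\mathcal G^c)\le C\eps$. On $\mathcal G$,
\begin{equation}\label{half}
\begin{aligned}
&\text{a walk from $Q$ hits $\gamma_x$ before leaving $Q'$ with probability $\ge\tfrac12$,}\\
&\text{a walk from $Q'$ hits $\gamma_x$ before leaving $Q''$ with probability $\ge\tfrac12$.}
\end{aligned}
\end{equation}

\noindent{\em Reversing two arms.} For $W\subset\Lambda_m$ define
$$ h(W)=\sum_b\prob_b\big(\text{the walk enters $Q'$ before leaving $\Lambda_m$ or hitting $W\setminus Q'$}\big)\,. $$
Then $h\le Cn$, and $h$ is a decreasing function of $W\setminus Q'$. A walk from $z$ leaves $\Lambda_m$ without hitting $W$ with probability at most $\sum_bG_{\Lambda_m\setminus W}(z,b)$. By the symmetry of the Green function and (G), the sum of these probabilities over $z\in Q$ is at most $Cr^2h(W)$. Using (W) in the order $x,y,z$, we obtain
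$$ \sum_{y,z\in Q}\prob(x|y|z,\ \mathcal G)\le Cr^2\sum_{y\in Q}\E\Big[\one_{\mathcal G}\,\one_{\{\gamma_x\cap\gamma_y=\emptyset\}}\,h(\gamma_x\cup\gamma_y)\Big]\,. $$
On the event in the expectation, the walk generating $\gamma_y$ consists of a walk in $\Lambda_m\setminus\gamma_x$ from $y$ to some $a$, followed by one step out of $\Lambda_m$. We bound the probability of that step by $1$ and apply (R). Let $X$ be a simple random walk from $a$, independent of $\gamma_x$, and let $\tau$ be the first time it hits $\gamma_x$ or leaves $\Lambda_m$. We get
\begin{multline}\label{reversed}
\sum_{y,z\in Q}\prob(x|y|z,\ \mathcal G)\\
\le Cr^2\sum_a\E\Big[\one_{\mathcal G}\sum_{t<\tau}\one_{\{X_t\in Q\}}\,h\big(\gamma_x\cup\LE(X[0,t])\big)\Big]\,.
\end{multline}

\noindent{\em Attaching the second arm.} Put $W=\gamma_x\cup\LE(X[0,\tau])$. Condition on $\gamma_x$ and $X[0,t]$, and suppose that $\mathcal G$ holds, $t<\tau$ and $X_t\in Q$. By (\ref{half}), we have $X[t,\tau]\subset Q'$ with probability at least $1/2$. In that case $X_\tau\in Q'$, and
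$$ \LE(X[0,\tau])\subset\LE(X[0,t])\cup Q'\,, $$
so $h(\gamma_x\cup\LE(X[0,t]))\le h(W)$. Let $N$ be the number of visits of $X$ to $Q$ before it leaves $\Lambda_m$. The expectation in (\ref{reversed}) is then at most
$$ 2\,\E\big[\one_{\mathcal G}\,N\,\one_{\{X_\tau\in Q'\}}\,h(W)\big]\,. $$
The gambler's ruin estimate and (G) give $\E[N\one_{\{N>Mr^2\}}]\le Cn^{-1}r^2e^{-cM}$. Since $h\le Cn$, the right-hand side of (\ref{reversed}) is at most
\begin{equation}\label{second}
CMr^4\sum_a\E\big[\one_{\mathcal G}\,\one_{\{X_\tau\in Q'\}}\,h(W)\big]+Cr^4n^2e^{-cM}\,.
\end{equation}

\noindent{\em Attaching the third arm.} We may now regard $X$ as the second walk in (W), run in the order $x,a,b$. Suppose that $\mathcal G$ holds and $X_\tau\in Q'$, so that $W=\gamma_x\cup\gamma_a$. If the walk from $b$ enters $Q'$ before leaving $\Lambda_m$ or hitting $W\setminus Q'$, then by (\ref{half}) its first visit to $W$ is at a vertex $w\in Q''$ with probability at least $1/2$. If $w\in\gamma_a$, then $v(a,b)=w$. Otherwise $w$ lies on $\gamma_x$ before $X_\tau$, and $v(a,b)=X_\tau$. In both cases $v(a,b)\in Q''$, whence
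$$ \E\big[\one_{\mathcal G}\,\one_{\{X_\tau\in Q'\}}\,h(W)\big]\le2\sum_b\prob\big(v(a,b)\in Q''\big)\,. $$

Insert this into (\ref{second}), divide by $|Q|^2\ge r^6$, add $\prob(\mathcal G^c)$ and average over $x$. Since $\eps^{-2}e^{-cM}\le C\eps$, inequality (\ref{start}) becomes
$$ \pi_3(r,n)\le C\eps+CMr^{-2}\sum_{a,b}\prob\big(v(a,b)\in Q(u,5M^2r)\big)\,. $$
This holds for every $u\in\Lambda_{m/2}$. There are at least $c(M^2\eps)^{-3}$ choices of $u$ for which the cubes $Q(u,5M^2r)$ are disjoint. Averaging over them and using (\ref{once}) gives
$$ \pi_3(r,n)\le C\eps+CMr^{-2}n^2(M^2\eps)^3\le CM^7\eps\le C\eps^{1-\eta}\,, $$
as required. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{two}.}
Let $e$ be a neighbour of $0$, and let $q(n)$ be the probability that $0$ and $e$ are in different trees of $\F_n$. By (W) and symmetry, the same quantity for a Euclidean ball is the probability in Theorem \ref{escape}. Comparing cubes with balls by (D), we see that $q(n)$ is of order $n^{\beta-2}$.

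Let $\mathcal A$ be the event that the wired tree of $\Lambda_n$ contains two paths from $\Lambda_r$ to $\rho$ which avoid $\Lambda_{r-1}$ and meet only at $\rho$. This event implies $A_2(r,n)$, and is determined by the edges with no endpoint in $\Lambda_{r-1}$. If $0$ and $e$ are in different trees, then $\mathcal A$ occurs: take the parts of $\gamma_0$ and $\gamma_e$ after their last visits to $\Lambda_{r-1}$. Thus (D) gives
$$ q(n)\le\prob(\mathcal A)\,q(r-1)\le\prob(A_2(r,n))\,q(r-1)\,, $$
and the lemma follows. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{net}.}
Let $Y_0$ consist of $M^7$ independent uniform points of $\Lambda_{3r}$, chosen independently of $\F_n$. The probability that $Y_0$ meets $k$ trees is at most $M^{7k}\pi_k(3r,n)$. It therefore suffices to show that, with probability at least $1-CM^{-\kappa}$, every tree meeting $\Lambda_r$ also meets $Y_0$.

For $i\ge0$ put
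$$ r_i=r+2^{1-i}r,\qquad M_i=2^iM,\qquad s_i=2^{-i}rM_i^{-2}\,, $$
and let $I$ be the first index with $s_I<1$. Call $Y\subset\Lambda_{r_i}$ an {\em $i$-net} if every vertex of $\Lambda_{r_i}$ is within sup-distance $s_i$ of $Y$. An $I$-net is all of $\Lambda_{r_I}$, and so contains $\Lambda_r$.

The cube $\Lambda_{3r}$ can be covered by at most $CM^6$ subsets of diameter at most $s_0$, each containing a fraction at least $cM^{-6}$ of its vertices. Hence $Y_0$ is a $0$-net except with probability $CM^6e^{-cM}$. Condition on such a $Y_0$. For $1\le i\le I$ fix a deterministic $i$-net $Y_i$ of size at most $C(r/s_i)^3$. Then $|Y_i|\le CM_i^9$ for all $0\le i\le I$.

Fix $i<I$ and reveal the paths $\gamma_y$ for $y\in Y_i$. We have $Q(y,M_is_i)\subset\Lambda_{4r}\subset\Lambda_n$, so Theorem \ref{hit} applies. Using it with $\kappa+9$ in place of $\kappa$, all these paths are $(s_i,M_i)$-hittable except with probability $CM_i^{-\kappa}$. Suppose they are, and run a walk from $z\in Y_{i+1}$.

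Whenever this walk is in $\Lambda_{r_i}$, it is within distance $s_i$ of some $y\in Y_i$. It then has probability at least $1/2$ of hitting $\gamma_y$ before leaving $Q(y,M_is_i)$. During one such attempt it moves a distance of at most $(M_i+1)s_i+1\le2M_is_i$. To leave $\Lambda_{r_i}$ it must move farther than $r_i-r_{i+1}=M_i^2s_i$, so it can avoid the revealed paths only by failing at least $M_i/2$ attempts. By (W), the tree of $z$ misses $Y_i$ with probability at most $2^{-M_i/2}$.

It follows that, except with probability
$$ \sum_{i<I}\Big(CM_i^{-\kappa}+CM_{i+1}^9\,2^{-M_i/2}\Big)\le CM^{-\kappa}\,, $$
every tree meeting $Y_{i+1}$ meets $Y_i$, for every $i<I$. Since $\Lambda_r\subset Y_I$, this proves the lemma, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{ABNW} M. Aizenman, A. Burchard, C. M. Newman and D. B. Wilson, Scaling limits for minimal and random spanning trees in two dimensions, {\em Random Structures Algorithms} {\bf 15} (1999).

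\bibitem{AG} N. Anari and S. Oveis Gharan, A generalization of permanent inequalities and applications in counting and optimization, {\em Proceedings of STOC} (2017).

\bibitem{ACHS1} O. Angel, D. A. Croydon, S. Hernandez-Torres and D. Shiraishi, Scaling limits of the three-dimensional uniform spanning tree and associated random walk, {\em Ann. Probab.} {\bf 49} (2021).

\bibitem{ACHS2} O. Angel, D. A. Croydon, S. Hernandez-Torres and D. Shiraishi, The number of spanning clusters of the uniform spanning tree in three dimensions, {\em Adv. Stud. Pure Math.} {\bf 87} (2021).

\bibitem{Be} I. Benjamini, Large scale degrees and the number of spanning clusters for the uniform spanning tree, in {\em Perplexing Problems in Probability}, Birkh\"auser, 1999.

\bibitem{BK} I. Benjamini and G. Kozma, Loop-erased random walk on a torus in dimensions 4 and above, {\em Comm. Math. Phys.} {\bf 259} (2005).

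\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, Negative dependence and the geometry of polynomials, {\em J. Amer. Math. Soc.} {\bf 22} (2009).

\bibitem{Cai} G. Cai, A quadratic ancestor inequality for spanning trees, arXiv:2610.22180.

\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Homogeneous multivariate polynomials with the half-plane property, {\em Adv. in Appl. Math.} {\bf 32} (2004).

\bibitem{HL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, {\em Comm. Math. Phys.} {\bf 25} (1972).

\bibitem{La} G. F. Lawler, Loop-erased random walk, in {\em Perplexing Problems in Probability}, Birkh\"auser, 1999.

\bibitem{LL} G. F. Lawler and V. Limic, {\em Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LS} X. Li and D. Shiraishi, One-point function estimates for loop-erased random walk in three dimensions, {\em Electron. J. Probab.} {\bf 24} (2019).

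\bibitem{LP} R. Lyons and Y. Peres, {\em Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{SS} A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, {\em Probab. Theory Related Fields} {\bf 172} (2018).

\bibitem{Sc} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, {\em Israel J. Math.} {\bf 118} (2000).

\bibitem{Sh} D. Shiraishi, Growth exponent for loop-erased random walk in three dimensions, {\em Ann. Probab.} {\bf 46} (2018).

\bibitem{Wa} D. G. Wagner, Multivariate stable polynomials: theory and applications, {\em Bull. Amer. Math. Soc.} {\bf 48} (2011).

\bibitem{W1} D. B. Wilson, Generating random spanning trees more quickly than the cover time, {\em Proceedings of STOC} (1996).

\bibitem{W2} D. B. Wilson, Dimension of the loop-erased random walk in three dimensions, {\em Phys. Rev. E} {\bf 82} (2010).

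\end{thebibliography}

\end{document}
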